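\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fr}{\operatorname{Fr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{GA}{Generalised Abundance}

\begin{document}

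\title[Adjoint divisors of maximal nef dimension]
{Adjoint divisors of maximal nef dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a nef divisor of maximal nef dimension on a complex
projective manifold $X$ of any dimension. We determine when $K+tD$
fails to be big for all $t$. This happens exactly when $X$ is
covered by subvarieties on which $D$ comes from a nef, non-big
anticanonical divisor, either of a rationally connected variety or
of a compactified anti-affine group. This describes the failure of
Generalised Abundance on uniruled varieties.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A nef divisor $D$ on a complex projective variety has {\em maximal
nef dimension} if $D\cdot C>0$ for all curves $C$ through a very
general point. Ambro~\cite{Am} reduced Abundance for $4$-folds to
the bigness of canonical divisors with this property. He also
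raised the problem of describing the adjoint divisors of maximal
nef dimension which are not big. When $K$ is pseudo-effective
there are none, by the following conjecture of Lazi\'c and
Peternell~\cite{LP}, recently proved by OpenAI:

\begin{GA}\cite[Theorem 1.1]{OA2}
Let $(X,B)$ be a projective klt pair with $K+B$ pseudo-effective,
and let $M$ be a nef $\Q$-Cartier divisor. If $K+B+M$ is nef, it
is numerically equivalent to a semi-ample divisor.
\end{GA}

The statement is false without the assumption on $K+B$. There are
two classical sources of counterexamples:
\begin{enumerate}
\item[(i)] Rationally connected varieties on which $-K$ is nef, of
maximal nef dimension and not big. The plane blown up in nine very
general points is one.
\item[(ii)] {\em Anti-affine groups}, that is, connected algebraic
groups $G\ne 0$ with $\cO(G)=\C$. Such a group is an extension of
an abelian variety $A\ne 0$ by a product of copies of $\GG_m$ and
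$\GG_a$~\cite{Br}. Closing up each factor to $\PP^1$ gives a
compactification $\overline G\to A$, and $-K_{\overline G}$ is nef
and not big.
\end{enumerate}

For surfaces, Ambro~\cite[Theorem 0.3]{Am} showed that the
anticanonical divisor is the only exception, using work of
Sakai~\cite{Sa} and Serrano~\cite{Se}. We show that (i) and (ii)
account for all exceptions in every dimension.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$,
and let $D$ be a nef Cartier divisor of maximal nef dimension.
Then precisely one of the following holds:
\begin{itemize}
\item[(1)] $K+tD$ is big for all $t>2n$.
\item[(2)] Through a very general point of $X$ there passes a
subvariety whose resolution $F$ is of one of two types:
\begin{itemize}
\item[(a)] There is a birational contraction $F\dashrightarrow Z$
onto a rationally connected terminal variety, such that the
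push-forward $D_Z$ of $D|_F$ is nef and not big, and
$K_Z+tD_Z\sim_\Q 0$ for some rational $t\in(0,2n]$.
\item[(b)] There are an anti-affine group $G$ and a generically
finite dominant map $\overline G\dashrightarrow F$ such that
$-cK_{\overline G}-D$ is pseudo-effective on a resolution of this
map, for some $c>0$.
\end{itemize}
\end{itemize}
\end{thm}

Products show that subvarieties must be allowed in (2). In
contrast with the surface case, the theorem makes no claim about
the effectivity of $D$. For arbitrary nef adjoint divisors we
obtain

\begin{cor}\label{cor}
Let $(X,B)$ be a projective klt pair, and let $M$ be a nef
$\Q$-Cartier divisor such that $P=K+B+M$ is nef. Assume that the
numerical dimension of $P$ is smaller than its nef dimension. Then
the base of the nef reduction of $P$, with the nef divisor induced
by $P$, is covered by subvarieties of type (a) or (b).
\end{cor}

The proof of Theorem~\ref{main} goes as follows. We choose a
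covering subvariety $F$ of least dimension such that $K_F+tD$ is
never big. Let $t_0$ be the pseudo-effective threshold. If the
positive part of $K_F+t_0D$ vanishes, then $D$ is anticanonical on
a birational model. Otherwise, its nef reduction is a non-trivial
fibration. A construction in the spirit of Picard--Vessiot theory
attaches a linear algebraic group to this fibration, and hence a
torsor under $\GG_m$ or $\GG_a$. The main step,
Theorem~\ref{group}, is that the base of such a torsor is finitely
covered by an anti-affine group.

That step adapts OpenAI's proof of non-vanishing~\cite{OA1}. The
$\PP^1$-bundle over the square of a variety, the estimate along
the diagonal, and the use of correspondences with fixed branch
locus all come from there. The replacement of Frobenius by jet
determinants is due to Cao and P\u aun and to Hu, Ji and Liu
(see~\cite{HJL}). These works assume that $K$ is pseudo-effective
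and treat the $\GG_m$-torsor of a line bundle. What is new here is
the construction of the torsor, the additive case, and the
resulting classification.

\section{Preliminary}

We work over $\C$, and divisors have rational coefficients. The
pull-backs of a Cartier divisor are denoted by the same letter.
Its {\em trace} on another birational model is the push-forward
from a common resolution. We write $A\preceq A'$ if $cA'-A$ is
pseudo-effective for some $c>0$. Projective bundles parametrize
quotients. For nef reduction and the nef dimension $n(D)$,
see~\cite{nr}.

Fix a countable algebraically closed field $k_0$ over which the
data at hand are defined. A subvariety $V\subseteq X$ is
{\em mobile} if it contains a point which is generic over $k_0$.
It is then a very general member of a covering family, and its
conjugates pass through all very general points. Big and
pseudo-effective divisors restrict to such divisors on $V$, and
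maximal nef dimension is preserved. If $X$ is smooth and
$\widehat V\to V$ is a resolution, then
$K_{\widehat V}-K_X|_{\widehat V}$ is effective.

\begin{defn}
A {\em nef pair} $(X,D)$ is a smooth projective variety of
positive dimension with a nef divisor of maximal nef dimension. It
is {\em exceptional} if $K+tD$ is not big for any $t$. For
singular varieties, these terms refer to a resolution.
\end{defn}

\begin{thm}\cite[Theorem 1.1 and Section 3.3]{OA3}\label{mmp}
A projective $\Q$-factorial generalised klt pair with rational
data and pseudo-effective adjoint divisor has an MMP which ends
with a minimal model.
\end{thm}

\begin{lem}\label{length}
Let $D$ be a nef Cartier divisor on a smooth projective $n$-fold
$X$.
\begin{itemize}
\item[(1)] If $(X,B)$ is klt and $t>2n$, all steps of a
$(K+B+tD)$-MMP are $D$-trivial. Every nef Cartier divisor $S$ with
$D-S$ nef descends to a Cartier divisor on each model.
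\item[(2)] If $(X,D)$ is a nef pair, then $K+2nD$ is
pseudo-effective. If moreover it is not exceptional, then $K+tD$
is big for all $t>2n$.
\end{itemize}
\end{lem}

\begin{proof}
(1) follows from the bound on the length of extremal rays and the
Contraction Theorem (compare~\cite[Lemma 4.4]{BZ}). Suppose that
$K+tD$ is not pseudo-effective for some $t>2n$. Take a small ample
$B$ and apply~\cite{BCHM}. We reach a Mori fibre space with
$D$-trivial fibres, which is impossible for a nef pair. The last
assertion follows by convexity.
\end{proof}

Let $M$ be ample on a variety of dimension $n$. We denote by
$\eps(M)$ its Seshadri constant at a very general point, and by
$\tau(M)$ the supremum of the multiplicities at that point of the
effective divisors numerically equivalent to $M$. We have
$$
\eps(M)\le (M^n)^{1/n}\le\tau(M),\qquad
M^s\cdot V\ge\eps(M)^s\mult_xV
$$
for every $s$-dimensional subvariety $V$ through a very general
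point $x$.

\begin{thm}\cite[Proposition 5.5 and its proof]{HJL}\label{small}
Let $X$ be a normal projective $\Q$-Gorenstein variety of
dimension at least two. Let $M_i$ be ample divisors such that
$M_i-r_iK$ is big, where $r_i\to\infty$. Assume that $\eps(M_i)$
is bounded and $\tau(M_i)\to\infty$. After passing to a
subsequence, there are mobile subvarieties $V_i$ of a fixed
dimension $s$, with $0<s<\dim X$, such that:
\begin{itemize}
\item[(i)] $M_i^s\cdot V_i$ is bounded.
\item[(ii)] There are effective divisors $\Theta_i\equiv c_iM_i$,
with $c_i\to0$, such that $(X,\Theta_i)$ is lc at the generic
point of $V_i$ and has $V_i$ as an lc centre.
\end{itemize}
\end{thm}

We use two inequalities along with this theorem. Let $V$ be a
mobile $s$-dimensional lc centre of $(X,\Theta)$, as in (ii), and
let $M$ be nef. Subadjunction~\cite[Theorem 1.2]{FH} gives
\begin{equation}\label{subadj}
K_{\widehat V}\cdot M^{s-1}\le (K_X+\Theta)\cdot M^{s-1}\cdot V.
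\end{equation}
If $N$ is nef and Cartier and $K_{\widehat V}+N$ is big, then a
multiple of $K_{\widehat V}+N$ depending only on $s$ defines a
birational map~\cite[Theorem 1.3]{BZ}. The Khovanskii--Teissier
inequality gives a constant $c(s)>0$ with
\begin{equation}\label{bz}
(K_{\widehat V}+N)\cdot M^{s-1}\ge c(s)\,(M^s\cdot V)^{(s-1)/s}.
\end{equation}

\section{Null classes}

\begin{defn}
A {\em null class} of a nef pair $(X,D)$ is a non-zero movable
curve class $\gamma$ with $K\cdot\gamma=D\cdot\gamma=0$. Once
$\gamma$ is fixed, degrees are taken with respect to $\gamma$, and
a divisor of degree zero is called {\em null}.
\end{defn}

By Lemma~\ref{length} and~\cite{BDPP}, a nef pair is exceptional
if and only if it has a null class. The components of an effective
null divisor are null. If $X$ has an exceptional mobile
subvariety, then $X$ is exceptional.

\begin{lem}\label{slope}
Let $(X,D)$ be a nef pair of dimension $n$, with $D$ Cartier. Then
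$K+2nD-\det\cG$ is pseudo-effective for every subsheaf
$\cG\subseteq\Omega_X$. In particular, $\det\cG\cdot\gamma\le0$
for every null class $\gamma$.
\end{lem}

\begin{proof}
Let $A$ be ample and $\delta>0$. Choose $\Delta\equiv2nD+\delta A$
to be a small multiple of a smooth divisor. Since $K+\Delta$ is
pseudo-effective, all quotients of the orbifold cotangent sheaf of
$(X,\Delta)$ have non-negative degree on the movable classes of
$X$~\cite[Theorem 1.3]{CP}. This sheaf contains the pull-back of
$\cG$ and has determinant $K+\Delta$. Hence $K+\Delta-\det\cG$ is
pseudo-effective. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{image}
Let $f\colon X\to Z$ be a surjective morphism between nef pairs
$(X,D)$ and $(Z,D_Z)$. Let $\gamma$ be a null class of $X$ with
$f^*D_Z\cdot\gamma=0$.
\begin{itemize}
\item[(1)] $f^*K_Z$ is null, and so is every prime divisor along
which $f$ is not smooth.
\item[(2)] Every subsheaf of $\Omega_{X/Z}/\mathrm{torsion}$ has
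degree at most zero.
\item[(3)] If some null divisor is $f$-big, then $f_*\gamma$ is a
null class of $Z$. This applies when $f$ is generically finite.
\end{itemize}
\end{lem}

\begin{proof}
The saturation of $f^*\Omega_Z$ in $\Omega_X$ has determinant
$f^*K_Z+R$, where $R$ is effective and contains the divisors in
(1). Its degree is at most zero by Lemma~\ref{slope}, whereas
$f^*K_Z\cdot\gamma\ge0$ by Lemma~\ref{length}. This gives (1), and
(2) follows from Lemma~\ref{slope}. In (3), if $f_*\gamma=0$, then
$\gamma$ would vanish on a big divisor.
\end{proof}

Conversely, let $g\colon X'\to X$ be generically finite and
surjective, with null branch divisor. Then $g^*\gamma$ is a null
class of $X'$. In particular, all smooth birational models have
the same null classes, and a divisor which is exceptional over one
of them is null.

\begin{defn}
An exceptional pair $(X,D)$ is {\em minimal} if no mobile
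subvariety $V\ne X$ is exceptional. An {\em exceptional cover} of
$X$ is a generically finite surjection $X'\to X$ such that
$(X',D)$ is exceptional.
\end{defn}

By Lemma~\ref{image}, exceptional covers of a minimal pair are
minimal. A minimal pair stays minimal if we add a nef null divisor
to $D$.

\begin{lem}\label{rigid}
Let $(X,D)$ be minimal of dimension $n$, and let $\gamma$ be a
null class.
\begin{itemize}
\item[(1)] A rational function with null poles is constant.
\item[(2)] Only countably many prime divisors of $X$ are null for
some null class.
\item[(3)] The rational $1$-forms with null poles form a vector
space of dimension at most $n$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise, after blowing up, there is a fibration onto a curve
whose general fibre $\Phi$ is null. Curves are never exceptional,
so $\dim\Phi>0$. By minimality, $K+tD$ is big on $\Phi$ for large
$t$. Then the null divisor $K+tD+c\Phi$ is big for large $c$, a
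contradiction.

(2) Otherwise some null prime divisor moves in an algebraic
family. Among the sums of $q(X)+1$ members, two distinct ones are
linearly equivalent. This contradicts (1).

(3) Choose such forms $\alpha_1,\dots,\alpha_r$, independent over
$\C(X)$, with $r$ maximal. By Lemma~\ref{slope}, the divisor of
zeros of $\alpha_1\wedge\dots\wedge\alpha_r$ is null. By Cramer's
rule and (1), any other such form is a combination of the
$\alpha_i$ with constant coefficients.
\end{proof}

\section{Ruled models}

In this section we compactify torsors under $\GG_m$ and $\GG_a$ by
means of nef vector bundles.

\begin{defn}\label{ruled}
A {\em ruled model} of a nef pair $(W,D)$ is a rational fibration
$\pi\colon W\dashrightarrow W'$ with general fibre $\PP^1$,
together with the following data:
\begin{itemize}
\item[(i)] A nef pair $(W',D')$ with $D'$ Cartier, a null class of
this pair, and a null reduced simple normal crossings divisor $B'$.
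\item[(ii)] Nef Cartier divisors $S',S''$ with $D'-S'$ and
$D'-S''$ nef, and a vector bundle $\cE$ of one of two kinds:
\begin{itemize}
\item[$(\GG_m)$] $\cE=\cO(S')\oplus\cO(S'')$.
\item[$(\GG_a)$] $b=S'-S''$ is effective, and $\cE$ is the
extension of $\cO(S'')$ by $\cO(S')$ given by a class
$\eta\in H^1(W',\cO(b))$.
\end{itemize}
\item[(iii)] A dominant map $W\dashrightarrow\PP(\cE)$ over $W'$.
In case $(\GG_a)$ it is birational. In case $(\GG_m)$ it is
birational to a cyclic cover which, over $W'\setminus B'$, is
branched at most along the two distinguished sections.
\end{itemize}
Let $\xi$ be the tautological class. We require moreover:
\begin{itemize}
\item[(iv)] Over $W'\setminus B'$, the trace of $D$ on the
normalization of $\PP(\cE)$ in $W$ is $\Q$-linearly equivalent to
$c\xi+\pi^*N_0$, where $c>0$ and $N_0\preceq D'$.
\end{itemize}
\end{defn}

\begin{prop}\label{model}
Let $\gamma$ be a null class of $(W,D)$. Assume that $W$ is
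birational to a torsor $U\to U'$ under $\GG_m$ or $\GG_a$, with
$U'$ smooth and quasi-projective, and that:
\begin{itemize}
\item[(1)] Every divisor over $W$ without centre on $U$ is null,
and so is the canonical divisor of a smooth compactification
of $U$.
\item[(2)] There is a dominant morphism from $U'$ to a nef pair
$(Z,D_Z)$, such that $D_Z$ is null on $W$ and $D$ is big over $Z$.
\end{itemize}
Then $(W,D)$ has a ruled model with $W'$ birational to $U'$.
\end{prop}

\begin{proof}
Write $U'=W'\setminus B'$, with $W'$ smooth projective and $B'$ a
divisor. Compactify $U$ to a $\PP^1$-bundle $\pi\colon T_0\to W'$.
Thus $T_0=\PP(\cO\oplus\cL)$ for $\GG_m$, and $T_0=\PP(\cE_0)$ for
$\GG_a$, where $\cE_0$ is an extension of $\cO$ by some
$\cL=\cO(kB')$. Put $\gamma'=\pi_*\gamma$. By (1), the boundary
sections of $T_0$ are null, and $B'$, $\cL$, $K_{W'}$ have degree
zero on $\gamma'$. Since $K_W$ and $K_{T_0}$ are null, all
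divisors exceptional over $T_0$ are null. We may therefore blow up
$W'$, which replaces $\gamma'$ by its pull-back, and add null
divisors to $B'$. We do this freely.

We may assume that $W\to T_0$ is a morphism, and that $D$ is
Cartier of degree $a\ge3$ on the general fibre. Let $D_0$ be its
trace on $T_0$. Then $D_0=D+E$ on $W$, with $E$ effective,
vertical and null. We keep this relation, by pull-back, under
later base changes. For a boundary section $S_0$ we have
$D_0\sim aS_0+\pi^*N$, with $N\cdot\gamma'=0$.

After blowing up $W'$, each boundary section lifts to a morphism
$\sigma\colon W'\to W$. In the equality
$\sigma^*D_0=\sigma^*D+\sigma^*E$, the left side is null,
$\sigma^*D$ is nef and $\sigma^*E$ is effective. So both summands
are null, and we add the support of $\sigma^*E$ to $B'$.

On a flat model of $W\to W'$, the class $\pi_*(D^2)$ is nef. It is
null, because $\pi_*(D_0^2)$ is null and
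$\pi_*(D_0^2)-\pi_*(D^2)=\pi_*(E\cdot(D_0+D))$ is effective. By
(2), it is positive on the mobile curves contracted in $Z$. Hence
$D_Z+\pi_*(D^2)$ is nef, null and of maximal nef dimension. Also
$\gamma'\ne0$, by Lemma~\ref{image}(3). Once $S'$ and $S''$ are
constructed, we take for $D'$ the sum of a Cartier multiple of
this divisor, of $S'+S''$, and of the divisors $\sigma^*D$.

{\em The multiplicative case.} Let $S',S''$ be the pull-backs of
$D$ by the two boundary sections. Over $U'$ we have
$S'-S''\sim\pm a\cL$. The $a$-th power map is the cover required
in (iii). The divisor $aS_0$ is the pull-back of a section of
class $\xi-S'$ or $\xi-S''$, which gives (iv).

{\em The additive case.} Let $\eta\in H^1(U',\cO)$ be the class of
the torsor. By~\cite{AK}, there is an alteration
$\alpha\colon W^\sharp\to W'$ over which the pull-back of $W$ is
dominated birationally by a weakly semistable family
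$h\colon X^\sharp\to W^\sharp$. Degrees on $W^\sharp$ are taken
with respect to $\alpha^*\gamma'$.

The sheaf $\cV=h_*\cO(K_{X^\sharp/W^\sharp}+D)$ is a nef vector
bundle, by Viehweg's fibre product argument. Indeed, the fibre
powers of $h$ are flat, with rational Gorenstein total
spaces~\cite[Section 6]{AK}. So Kawamata--Viehweg vanishing shows
that $\cV$ is locally free, and that
$\cV^{\otimes j}(K_{W^\sharp}+(\dim W^\sharp+1)H)$ is $0$-regular
for all $j$, where $H$ is very ample.

Since $D\le D_0$, the bundle $\cV$ is a subsheaf of full rank of
the corresponding direct image $\cV_0$ for $(T_0,D_0)$. The latter
is $\alpha^*\Sym^{a-2}\cE_0$, twisted by a null line bundle. As
$\det\cV$ is nef and $\det\cV_0$ is null, the two bundles agree
outside a null divisor.

Up to this twist, $\cV_0$ has a rank two quotient which is the
extension of $\cO$ by $\alpha^*\cL$ of class $(a-2)\alpha^*\eta$.
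After blowing up $W^\sharp$, the image of $\cV$ in this quotient
is an extension of line bundles
$$
0\to\cL'\to\cQ\to\cL''\to0,
$$
in which $\cL''$ is the image of $\cV$ in the last line bundle.
Both $\cL''$ and $\det\cQ$ are nef and null. We obtain a divisor
$b^\sharp\sim\det\cQ-2\cL''$ with null components, such that
$\alpha^*\eta$ comes from $H^1(W^\sharp,\cO(b^\sharp))$ on the
complement of a null divisor.

After further blow-ups, $b^\sharp=b^+-b^-$ with $b^+,b^-$
effective and disjoint. Then
$$
b^++2\cL''\sim b^-+\det\cQ
$$
is nef, because no curve lies in both $b^+$ and $b^-$. By
flattening, we may assume that $\alpha$ is finite and $W^\sharp$
is normal. Put
$$
b=\alpha_*b^+,\qquad S''=\alpha_*(2\cL''),\qquad S'=S''+b.
$$
Then $S'$ and $S''$ are nef and null, and $\alpha^*b\ge b^\sharp$.
After enlarging $B'$, the trace map shows that $\eta$ comes from
$H^1(W',\cO(b))$. This defines $\cE$, with $\PP(\cE)\simeq T_0$
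over $U'$. Over $U'$ we have $D_0\sim a(\xi-S')+\sigma^*D$, which
gives (iv).
\end{proof}

\section{Jets along the diagonal}

\begin{thm}\label{group}
Let $(W,D)$ be a minimal pair with a ruled model. Then there are
an anti-affine group $G$, a smooth projective model
$\widetilde G$ of $G$ with a generically finite surjection
$\widetilde G\to W'$, and a null class of $(\widetilde G,D')$,
such that:
\begin{itemize}
\item[(1)] Divisors without centre on $G$ are null, and rational
functions on $\widetilde G$ with null poles are constant.
\item[(2)] The base change of $W$ to $\widetilde G$ is an
exceptional cover of $(W,D)$.
\end{itemize}
\end{thm}

\begin{proof}
Put $n=\dim W'\ge2$ and $\lambda=2n+3$. By Theorem~\ref{mmp} and
Lemma~\ref{length}, the divisor $K+\frac12B'+(\lambda-1)D'$ has a
$\Q$-factorial klt minimal model $Y$, to which $D'$, $S'$ and
$S''$ descend. So does $\cE$, since $Y$ has rational
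singularities. Let $P$ be a Cartier multiple of
$K_Y+\frac12B'_Y+\lambda D'$. Then $P-D'$ is nef, $P$ is not big,
and $K_Y,B'_Y\preceq P$.

Let $T=\PP_Y(\cE)$, and let $W_0\to T$ be the normalization of $T$
in $W$, of degree $a$. The divisor $N=P+\xi$ on $W_0$ is nef and
Cartier, of maximal nef dimension. By the Hurwitz formula,
$K_{W_0}$ is $\Q$-Cartier and $K_{W_0}\preceq P$. By
Definition~\ref{ruled}(iv) and the Negativity Lemma, $D\preceq N$
on a common resolution. Hence
\begin{equation}\label{min}
\text{no mobile subvariety $V\subsetneq W_0$ is exceptional for $N$.}
\end{equation}

Fix an ample divisor $A$ on $Y$. We consider the ample divisors
$$
L=r(P+tA)\ \text{ on }Y,\qquad M_0=L+q\xi\ \text{ on }W_0,
$$
where $t\to0$ and $1\le q\le r$. Note that $\vol(P+tA)\to0$.

{\em Step 1}: If $\eps(L)$ is bounded and $q\to\infty$, then
$\tau(M_0)/\eps(M_0)$ is bounded.

Take a curve $C$ through a very general point $y\in Y$ with
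$L\cdot C\le2\eps(L)\mult_yC$. The surface over $C$ in $W_0$ has
$M_0$-degree at most $4aq\,L\cdot C$. Therefore
$\eps(M_0)^2\le8aq\,\eps(L)$, and $q/\eps(M_0)\to\infty$.

Suppose that the ratio is unbounded. Rescale $M_0$ to a divisor
$M$ with $1\le\eps(M)\le2$. Since $M_0-qN$ is nef and
$K_{W_0}\preceq P$, Theorem~\ref{small} applies. It gives $V$ and
$\Theta$ with $M^s\cdot V\ge1$ and
$$
\limsup\,(K_{W_0}+\Theta+\lambda N)\cdot M^{s-1}\cdot V\le0.
$$
By \eqref{subadj} and \eqref{bz}, $K_{\widehat V}+\lambda N$ is
eventually not big. By Lemma~\ref{length}(2), this
contradicts~\eqref{min}.

{\em Step 2}: The ratio $\tau(L)/\eps(L)$ is bounded as $t\to0$.

Otherwise choose $r$ with $1\le\eps(L)\le2$. Along a sequence,
both $r$ and $\tau(L)$ tend to infinity. Take
$q=\lfloor\min(r,\tau(L))\rfloor$. Then $\tau(M_0)\ge q$ and
$\eps(M_0)=O(\sqrt q)$, contrary to Step 1.

From now on fix a small $\delta>0$, choose $r$ with
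$\delta\le L^n\le2\delta$, and put $q=\lfloor\sqrt r\rfloor$. Then
$r\to\infty$. By Step 2, $\eps(L)$ is bounded below by a positive
constant, and we may assume $\tau(L)<\frac14$. As
$\vol(M_0)\to\infty$, Step 1 gives
\begin{equation}\label{slice}
\eps(M_0)\to\infty.
\end{equation}

Subscripts $1,2$ denote pull-backs from the factors of
$Y\times Y$. Define a nef bundle $\cE_2$ on $Y\times Y$ as
follows. In case $(\GG_m)$,
$$
\cE_2=\cO(S'_1+S''_2)\oplus\cO(S''_1+S'_2).
$$
In case $(\GG_a)$, it is the extension of $\cO(S''_1+S''_2)$ by
$\cO(S'_1+S'_2)$ of class $\eta_2-\eta_1\in H^1(\cO(b_1+b_2))$. Let
$T_2=\PP(\cE_2)$, with tautological class $\zeta$, and put
$$
M=L_1+L_2+q\zeta.
$$
The general fibres of both projections $T_2\to Y$ are isomorphic
to $T$, and $M$ restricts to $L+q\xi$ on them. The group
$\GG=\GG_m$ or $\GG_a$ acts on $\cE_2$, hence on $T_2$ over
$Y\times Y$. Over the diagonal, $\cE_2$ is $\cO(S'+S'')^{\oplus2}$
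or $\cO(2S')\oplus\cO(2S'')$. This gives a section $\Gamma$ over
the diagonal which is not $\GG$-invariant. We have
$\zeta|_\Gamma=S'+S''$ or $2S'$, and the normal bundle of $\Gamma$
in the $\PP^1$-bundle over the diagonal is $\cO$ or $\cO(2b)$.

{\em Step 3}: If $\delta$ is small enough, then $\eps(M)\le1$ for
all small $t$.

In this step we pull everything back to a resolution $Y'\to Y$.
Suppose that $\eps(M)>1$. For $k$ large and divisible, $|kM|$
generates $k$-jets at a general point. The jet bundle $J^k(kM)$
has rank $R=\binom{k+2n+1}{2n+1}$.

We claim that the sections of $kM$ vanishing to order $2k$ along
$\Gamma$ have codimension at most $R/2$. Let $C\subset Y$ be a
general complete intersection curve of members of $|lL|$, with $l$
large and fixed. By Lemma~\ref{slope} and the Mehta--Ramanathan
theorem, $\mu_{\max}(\Omega_{Y'}|_C)\le P\cdot C$. The conormal
bundle $\cG$ of $\Gamma\simeq Y'$ is an extension of $\cO$ or
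$\cO(-2b)$ by $\Omega_{Y'}$. So for $j<2k$, the bundle
$\Sym^j\cG\otimes kM|_\Gamma$ has maximal slope at most
$4k\,L\cdot C$ on $C$. Filter its sections by their order of
vanishing along $C$; this order is at most $4k/l$. Summing over
$j$, the codimension is at most
$$
\binom{2k+n}{n+1}\binom{4k/l+n-1}{n-1}\bigl(4k\,l^{n-1}L^n+1\bigr)
\sim\frac{2^{n+1}4^n\,L^n}{(n+1)!\,(n-1)!}\,k^{2n+1}.
$$
This proves the claim, for $\delta$ small in terms of $n$.

Consider now the Wronskians, that is, the images of decomposable
elements under
$$
\textstyle\bigwedge^RH^0(kM)\to H^0(\det J^k(kM)).
$$
They are not all zero. Every $R$-dimensional space of sections has
a basis in which at least $R/2$ members vanish to order $2k$ along
$\Gamma$. The $k$-jets of these members vanish to order $k$. Hence
all Wronskians vanish to order at least $kR/2$ along $\Gamma$.
Their span contains an eigenvector of $\GG$. Its divisor, divided
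by $kR$, is an invariant effective divisor
$$
\Xi\equiv M+\tfrac1{2n+2}K_{T_2},\qquad \mult_\Gamma\Xi\ge\tfrac12.
$$
The horizontal components of $\Xi$ are invariant sections. They do
not contain $\Gamma$, their total coefficient is at most $q$, and
each has class $\zeta$ minus a line bundle factor of $\cE_2$.
Remove them. What remains is the pull-back of a divisor on
$Y'\times Y'$ of multiplicity at least $\frac12$ along the
diagonal. Restrict it to $\{y\}\times Y'$, for $y$ very general,
and push it forward to $Y$. We get an effective divisor of
multiplicity at least $\frac12$ at $y$, whose class is at most
$L+O(q)P$ in the pseudo-effective order. Since $q/r\to0$, it
follows that $\tau(2L)\ge\frac12$, a contradiction.

We have $\vol(M)\to\infty$ and $K_{T_2}\preceq P_1+P_2$. By Step 3,
Theorem~\ref{small} applies to $M$ along a sequence $t\to0$. Let
$V\subset T_2$, of dimension $s$, and $\Theta$ be the resulting
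subvarieties and divisors. As $M-rP_j$ is nef,
\begin{equation}\label{Psmall}
P_j\cdot M^{s-1}\cdot V\to0\qquad(j=1,2).
\end{equation}

{\em Step 4}: For small $t$, both projections $V\to Y$ are
generically finite and surjective. The base change $\widetilde V$
of $W_0$ by the first one is exceptional for $N'=P_1+P_2+\xi$.

Suppose that a projection has image $V'$ and general fibre $V''$
of dimension $e>0$. Then
$$
M^s\cdot V\ge(L^{s-e}\cdot V')\bigl((L+q\xi)^e\cdot V''\bigr)
\ge a^{-1}\eps(L)^{s-e}\eps(M_0)^e.
$$
The left side is bounded, and this contradicts~\eqref{slice}. So
both projections are generically finite onto their images, and
$M^s\cdot V\ge\eps(L)^s$.

The variety $T_3=T_2\times_YW_0$ is a $\PP^1$-bundle over
$W_0\times Y$, and $K_{T_3}\preceq P_1+P_2$. The morphism
$T_3\to T_2$ is smooth over the generic point of $V$. So the
component $\widetilde V$ of the preimage which dominates $V$ is an
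lc centre of $(T_3,\Theta)$, of dimension $s+1$. Fix $u>0$ and put
$M'=M+u\xi$. The push-forward of $\xi^{j+1}$ to $T_2$ is $a$ times
a sum of monomials of degree $j$ in $S'_1,S''_1$. Hence
\eqref{Psmall} gives
$$
(K_{T_3}+\Theta+\lambda N')\cdot M'^s\cdot\widetilde V
\le\lambda a\,M^s\cdot V+o(1),
\qquad M'^{s+1}\cdot\widetilde V\ge u\,M^s\cdot V.
$$
Take $u$ large, and then $t$ small. By \eqref{subadj} and
\eqref{bz}, the nef pair $(\widetilde V,N')$ is exceptional. It is
generically finite over its image in $W_0$, so this image is
exceptional for $N$ by Lemma~\ref{image}. By \eqref{min}, the
image is $W_0$. Thus $s=n$.

{\em Step 5}: For small $t$, the branch divisors of the two
projections $V\to Y$ have no mobile components.

Let $R_j$ be the ramification divisor of the $j$-th projection
$\widehat V\to Y'$. Since $K_{Y'}+\lambda P$ is pseudo-effective,
$$
R_j\cdot L_j^{n-1}\le R_j\cdot M^{n-1}\le
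(K_{\widehat V}+\lambda P_j)\cdot M^{n-1}.
$$
The right side tends to zero, by \eqref{subadj} and
\eqref{Psmall}. But a mobile divisor has $L$-degree at least
$\eps(L)^{n-1}$.

{\em Step 6}: Construction of the group.

Fix a small $t$. Then $V$ is a very general member of a family
$(V_z)_{z\in S}$ covering $T_2$, with $S$ smooth. Shrink $S$. By
Step 5 and purity, both projections give finite \'etale covers of
$Y^0\times S$, for a dense open set $Y^0\subset Y$. After a finite
\'etale base change of $S$, these covers are products. So there
are fixed smooth projective varieties $W_1,W_2$, generically
finite over $Y$, and an algebraic family of birational maps
$\varphi_z\colon W_1\dashrightarrow W_2$, whose graphs are
birational to the $V_z$ and cover $W_1\times W_2$.

Let $\widetilde W$ be the base change of $W$ to $W_1$. By Step 4,
it is an exceptional cover of $(W,D)$, hence minimal. For very
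general $z$, it has a null class orthogonal to $P_1$ and to
$\varphi_z^*P_2$. Its image $\gamma_z$ on $W_1$ is a null class of
$(W_1,P_1)$. The divisors contracted by $\varphi_z$ are null for
$\gamma_z$, by Lemma~\ref{image}. By Lemma~\ref{rigid}(2) for
$\widetilde W$, they do not move with $z$. Fix one of these classes
and call it $\gamma$. After shrinking $S$, all divisors contracted
by any $\varphi_z$ are null for $\gamma$. By Lemma~\ref{rigid}(1)
for $\widetilde W$, functions on $W_1$ with null poles are
constant.

Let $\mathfrak g$ be the Lie algebra of rational vector fields on
$W_1$ with null poles. For general $z$ and $v\in T_zS$, the field
$d\varphi_z^{-1}(\partial_v\varphi)$ has poles only along divisors
contracted by $\varphi_z$, so it lies in $\mathfrak g$. These
fields span the tangent space at a general point. The wedge
product of $n$ independent ones has null zeros, because $K_{W_1}$
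is null. By Cramer's rule, they form a basis of $\mathfrak g$.
They also span the tangent space at the general point of each
prime divisor which is not null.

Fix a general $z_0$. Near a general point of $W_1$, the maps
$\psi_z=\varphi_{z_0}^{-1}\varphi_z$ with $z$ near $z_0$ therefore
fill a neighbourhood of the identity in the local transformation
group of $\mathfrak g$. So products and inverses of members of the
family $(\psi_z)$ belong to the family for parameters in a
Euclidean open set. By Zariski density, the same holds for general
parameters, in the closure of the family in the Chow variety of
$W_1\times W_1$. Weil's theorem~\cite{We} gives a connected
algebraic group $G$ of dimension $n$, with Lie algebra
$\mathfrak g$, which acts on a birational model of $W_1$ with a
dense orbit $O$.

If a prime divisor of $W_1$ is not null, the local flows of
$\mathfrak g$ move its general point into the open set where $W_1$
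and $O$ agree. So $W_1\dashrightarrow O$ is an isomorphism at its
generic point. The orbit map $G\to O$ is finite and \'etale. Hence
a resolution $\widetilde G\to W_1$ of this map has null branch
divisor. The pull-back of $\gamma$ is a null class, and it
vanishes on all divisors without centre on $G$. A function on
$\widetilde G$ with null poles is constant, since the coefficients
of its characteristic polynomial over $W_1$ have null poles. In
particular $G$ is anti-affine, and (1) holds. Finally, the induced
cover of $\widetilde W$ is branched only over null divisors of
$W_1$ and over subsets of codimension at least two. Its branch
divisor is null by Lemma~\ref{image}(1), which gives (2).
\end{proof}

\section{Reduction argument}

We call a minimal pair {\em irregular} if it has an exceptional
cover with a non-zero holomorphic $1$-form.

\begin{prop}\label{irr}
An irregular minimal pair $(F,D)$ is of type (b).
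\end{prop}

\begin{proof}
Let $n=\dim F$. Let $F_0$ be an exceptional cover with $q(F_0)>0$,
let $D_0$ be a Cartier multiple of $D$, and choose
$S_1,\dots,S_{n+1}\in\Pic^0(F_0)$ independent over $\Z$.

Suppose that we have a minimal pair $(F_j,D_j)$, generically
finite over $F_0$, with a null class $\gamma$. Consider
$\pi\colon T=\PP(\cO\oplus S_{j+1})\to F_j$. The nef pair
$(T,D_j+\xi)$ has the null class $\xi\cdot\pi^*\gamma$. If it is
not minimal, let $F_{j+1}$ be a resolution of a proper exceptional
mobile subvariety, and put $D_{j+1}=D_j+\xi$. The image of
$F_{j+1}$ in $F_j$ is exceptional by Lemma~\ref{image}, so it is
$F_j$. Thus $F_{j+1}$ is an exceptional cover of $F_j$, and
$(F_{j+1},D_{j+1})$ is minimal.

This process cannot reach $F_{n+1}$. Indeed, on $F_{n+1}$ the
distinguished sections would give divisors $E_j\sim S_j$ with null
components, for $1\le j\le n+1$. These are linearly independent
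and homologically trivial. They are therefore the residues of
$n+1$ independent logarithmic $1$-forms, contrary to
Lemma~\ref{rigid}(3).

So one of the pairs $(T,D_j+\xi)$ is minimal. It has a ruled model
with $W'=F_j$ and $B'=0$. Theorem~\ref{group} gives an anti-affine
group $G$, generically finite over $F$, and a null class for which
$D$ and the boundary of $\overline G$ are null. As
$K_{\overline G}$ is supported on the boundary, the divisors
exceptional over $\overline G$ are null. So the trace
$\overline D$ of $D$ on $\overline G$ is null.

Let $\xi_i$ be the boundary classes of the factors of
$\overline G\to A$. They are nef and null, with $\xi_i^2\equiv0$
and $-K_{\overline G}\equiv2\sum\xi_i$. Write
$\overline D\equiv\sum a_i\xi_i+\theta$, with $\theta$ a class on
$A$. Then $\theta$ is null. It is the push-forward of
$\overline D\cdot\prod\xi_i$, hence pseudo-effective, hence
numerically semi-ample. Since functions with null poles are
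constant, $\theta\equiv0$. By the Negativity Lemma,
$D\le\overline D\preceq-K_{\overline G}$.
\end{proof}

\begin{prop}\label{fib}
Let $(F,D)$ be a minimal pair. Assume that there is a nef divisor
$P$, null for some null class, with $0<n(P)<\dim F$. Then $(F,D)$
is irregular.
\end{prop}

\begin{proof}
After blowing up, the nef reduction of $P$ is a morphism
$f\colon F\to Z$, and $P\equiv f^*D_Z$ for a nef pair
$(Z,D_Z)$~\cite[Lemma 3.1]{LP}. We take $D$ and $P$ Cartier and
replace $D$ by $D+P$.

{\em Step 1}: We may assume that $D$ is $f$-big.

Let $Y$ be a minimal model of $K+tD$, with $t>2\dim F$. By
Lemma~\ref{length}, $P$ descends to $Y$, so $Y\dashrightarrow Z$
is almost holomorphic. Hence a subset of $Y$ of codimension at
least two meets the general fibre in codimension at least two. By
minimality, $K+tD$ is big on the general fibre of $f$. It follows
that the nef divisor $K_Y+tD$ is big on the general fibre too. It
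is null, and we add it to $D$, on a common resolution.

Choose $m$ such that $N=K_{F/Z}+mD$ is Cartier and defines a
birational map on the general fibre. Let $\cE=f_*\cO(N)$, of rank
$r$. This sheaf is weakly positive~\cite[Theorem 3.30]{Ho}, so
$\det\cE$ is pseudo-effective.

{\em Step 2}: The fibre powers of $f$ are exceptional.

Let $F^0$ be the smooth locus of $f$. Let $F_k$ be a smooth
compactification of the $k$-th fibre power of $F^0$ over $Z$, on
which the projections to $F$ are morphisms. It is a nef pair for
the sum $D_k$ of the pull-backs of $D$. If it is not exceptional,
some divisor $l(K+tD_k)-A$ has a non-zero section, where $A$ is
ample on $Z$. The leading term of this section along the diagonal
$F^0$ is a non-zero section of
$$
\Sym^j\bigl(\Omega_{F/Z}^{\oplus(k-1)}\bigr)\otimes
\cO\bigl(l(kK_{F/Z}+f^*K_Z+ktD)-f^*A\bigr)
$$
on $F^0$, for some $j$. Fix a null class of $F$. By
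Lemma~\ref{image}, the divisors outside $F^0$ are null and the
line bundle has negative degree. The symmetric power has no
subsheaf of positive degree, by Lemma~\ref{image}(2)
and~\cite[Theorem 4.2]{GKP}. This is a contradiction.

Let $W$ be a resolution of an exceptional mobile subvariety of
$F_{r+1}$ of least dimension, and write $D$ also for $D_{r+1}|_W$.
Then $(W,D)$ is minimal, and $D$ is big over $Z$. By
Lemma~\ref{image}, the images of $W$ in $F$ are exceptional. So
all projections $W\to F$ are surjective, and
$e=\dim W-\dim Z>0$.

{\em Step 3}: $W$ is birational to a torsor $U\to U_0$ under a
connected linear group $H$ of dimension $e$, where $U_0$ is smooth
and generically finite over $Z$. For every null class of $W$,
condition (1) of Proposition~\ref{model} holds for $U$.

Let $Z^0\subset Z$ be the open set where $\cE$ is locally free,
and let $\Fr\to Z^0$ be the $\mathrm{PGL}_r$-torsor of projective
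frames of $\PP(\cE)$. Fix any null class of $W$. By
Lemma~\ref{image}, the divisors over $Z\setminus Z^0$ and the
$r+1$ pull-backs $N_i$ of $N$ are null. Any $r$ of the evaluation
maps $\cE\to\cO(N_i)$ have a non-zero determinant, since $W$ is
mobile. This determinant is a section of $\sum N_i-\det\cE$, which
has degree at most zero. So its zeros are null. Outside these
divisors, the $r+1$ points form a projective frame. We obtain a
map $\phi\colon W\dashrightarrow\Fr$, birational onto its image,
which is a morphism at the generic point of every prime divisor
that is not null. Let $W^0$ be the closure of its image in $\Fr$.

The vertical tangent bundle of $\Fr$ is
$\mathfrak{pgl}_r\otimes\cO$. The Pl\"ucker coordinates of
$d\phi\colon T_{W/Z}\to\mathfrak{pgl}_r\otimes\cO$ are sections of
the null divisor $K_{W/Z}$ with null poles. Their ratios are
constant by Lemma~\ref{rigid}(1). So the vertical tangent space of
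$W^0$ is generically a fixed subspace
$\mathfrak h\subset\mathfrak{pgl}_r$ of dimension $e$. Hence
$\mathfrak h$ is the Lie algebra of the identity component $H$ of
the stabilizer of $W^0$.

Let $U_0$ be a resolution of $W^0/H$, and let $U\to U_0$ be the
induced torsor. As $U\to W^0$ is proper, the divisors without
centre on $U$ are null. The canonical divisor of $U$ is the
pull-back of that of $U_0$. So it extends to a null divisor, by
Lemma~\ref{image} applied to a compactification of $U_0$.

{\em Step 4}: Conclusion.

Choose a subgroup $\GG\subseteq H$ isomorphic to $\GG_m$ or
$\GG_a$. Proposition~\ref{model} applies to $U\to U/\GG$. By
Theorem~\ref{group}, $W$ has an exceptional cover $\widetilde W$
which dominates an anti-affine group. So $\widetilde W$ has a
non-zero holomorphic $1$-form.

Fix a null class of $\widetilde W$, and let $\alpha$ be any
holomorphic $1$-form. By Step 3, the divisors over $W$ which have
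no centre on $U$, or are exceptional over $U$, are null. So is the
ramification divisor of $\widetilde W\to W$. Therefore each
$\theta\in\mathfrak h$ lifts to a vector field with null poles,
and $\alpha(\theta)$ is a constant $c$. Suppose that $\theta$
generates a subgroup $\GG_m$ or $\GG_a$, with coordinate $y$. On a
complete curve over a general orbit, $\alpha$ restricts to
$c\,dy/y$ or $c\,dy$. Hence $c=0$.

Such elements $\theta$ span $\mathfrak h$. So the Albanese map of
$\widetilde W$ contracts the components of the general fibres over
$Z$, and thus those over $F$. It therefore factors rationally
through the Stein factorization $\widetilde F$ of
$\widetilde W\to F$. A resolution of $\widetilde F$ has positive
irregularity, and it is an exceptional cover of $F$ by
Lemma~\ref{image}.
\end{proof}

\section{Adjoint divisors which are not big}

\begin{proof}[Proof of Theorem~\ref{main}]
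Assume (2). In case (a), $K_Z+t'D_Z$ is a multiple of $D_Z$, so it
is not big for any $t'$. In case (b), take a non-zero movable
class on $\overline G$ orthogonal to $-K_{\overline G}$. It pulls
back to a null class on a generically finite cover of $F$. In both
cases $F$ is exceptional, and hence so is $X$. Thus (1) fails.

Assume now that (1) fails. By Lemma~\ref{length}, $X$ is
exceptional. Let $F$ be a resolution of an exceptional mobile
subvariety of least dimension. Then $(F,D)$ is minimal. If it is
irregular, it is of type (b) by Proposition~\ref{irr}. So assume
that it is not.

Let $t_0\in[0,2n]$ be the least non-negative number such that
$K_F+t_0D$ is pseudo-effective. Suppose that $t_0=0$. For $t>2n$,
the divisor $D$ descends to a minimal model of $K_F+tD$. There
$K+tD$ has maximal nef dimension, and it is numerically semi-ample
by Generalised Abundance. So it is big, which is false. Hence
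$t_0>0$.

By~\cite[Theorem 3.1]{LT}, there is a birational contraction from
$F$ to a Mori fibre space on whose fibres $K+t_0D$ is numerically
trivial. So $t_0$ is rational, and $F$ is covered by curves of
degree zero on $K_F+t_0D$. Let $Y$ be a minimal model of this
divisor, given by Theorem~\ref{mmp}. On a common resolution,
$P=K_Y+t_0D_Y$ is nef, and $K_F+t_0D-P$ is effective. Thus $P$ is
null and $n(P)<\dim F$. By Proposition~\ref{fib}, $n(P)=0$, that
is, $P\equiv0$.

For small rational $\delta>0$, the map $F\dashrightarrow Y$
consists of steps of a $(K+(t_0+\delta)D)$-MMP, and
$K_Y+(t_0+\delta)D_Y\equiv\delta D_Y$. Continue this MMP to a
minimal model $Z$. Then $K_Z+t_0D_Z\equiv0$, and $D_Z$ is nef. It
is not big, because $K_F+(t_0+\delta)D$ is not. The variety $Z$ is
terminal, since generalised discrepancies do not decrease along
the MMP and increase for the contracted divisors.

It remains to see that $Z$ is rationally connected. Its finite
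quasi-\'etale covers are birational to exceptional covers of $F$,
so they have irregularity zero. As $-K_Z$ is nef, one of these
covers $Z'$ is a locally constant fibration, with rationally
connected fibres, over a variety $Z''$ with
$K_{Z''}\equiv0$~\cite[Theorem 1.1]{MW}. The group $\pi_1(Z')$ is
virtually abelian~\cite{FGSW,BF}, hence finite. After a further
\'etale cover, the fibration is a product. Then $-K_{Z'}$ is
numerically trivial on the copies of $Z''$. But it has maximal nef
dimension, because the pull-back of $D_Z$ exceeds $D$ by an
effective divisor. So $Z''$ is a point. Thus $Z$ is rationally
connected, and $K_Z+t_0D_Z\sim_\Q0$. This is type (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take a log resolution $X'\to X$ on which the nef reduction is a
morphism $f\colon X'\to Z$, with $P\equiv f^*P_Z$ for a nef pair
$(Z,P_Z)$~\cite[Lemma 3.1]{LP}. Write $K_{X'}+B'+M=P+E$, where
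$(X',B')$ is klt and $E$ is effective and exceptional over $X$.
This divisor is pseudo-effective on the general fibre. Hence
$K_{X'/Z}+B'+M$ is pseudo-effective, by~\cite{BP} applied after
adding a small ample divisor. Therefore
$$
(t+1)P+E-f^*(K_Z+tP_Z)
$$
is pseudo-effective for $t\ge0$. The divisor $(t+1)P+E$ has the
same numerical dimension as $P$~\cite[Chapter V]{Nak}, and this is
smaller than $\dim Z$. So $K_Z+tP_Z$ is never big, and
Theorem~\ref{main} applies to a Cartier multiple of $P_Z$.
\end{proof}

\end{document}
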